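# Proof of a thermalization avalanche for localized spins with random exchange statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The avalanche instability of many-body localization rests on two assumptions. An ergodic bubble must keep a smooth spectral function as it absorbs local integrals of motion (LIOMs), and it must then relax LIOMs whose coupling lies far below its original level spacing. Potirniche, Banerjee and Altman tested these assumptions with up to six LIOMs and in a large-$N$ saddle point. We prove both, for a bubble of fixed finite size and arbitrarily many LIOMs, in a variant of their model in which each pair of LIOMs commutes or anticommutes at random. At weak total coupling, the spectral function in a typical eigenstate stays close to that of the bare bubble at every frequency resolution. Every distant LIOM loses nearly all of its memory within the golden rule time, up to logarithmic factors. The proof covers all square-summable power-law couplings in any dimension, and exponential couplings with any localization length in sufficiently high dimension. Exponential couplings in $d=2,3$, and pure spin or fermion statistics, remain open.

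## I. Introduction

Basko *et al.* [1] and Gornyi *et al.* [2] proposed that Anderson localization can survive interactions. In one dimension, the resulting many-body localized (MBL) phase is supported by Imbrie's construction, which assumes a bound on level attraction [3]. De Roeck and Huveneers [4] later argued that the phase is unstable when $d>1$ or when couplings decay sub-exponentially. In their scenario a finite ergodic bubble absorbs nearby local integrals of motion (LIOMs), becomes a better bath, and continues indefinitely.

Potirniche, Banerjee and Altman (PBA) [5] found quantitative support for this scenario by diagonalizing eight bubble spins coupled to as many as six LIOMs. They also showed, in a large-$N$ model, that many weakly coupled LIOMs can collectively reshape the spectral function of the bubble. Neither calculation could follow the spectral function of a typical eigenstate in a large system, which is the quantity that sustains the avalanche.

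Further numerical and mean-field studies support the scenario [6–9], but it has remained a heuristic argument [10]. De Roeck and Hannani [11] proved localization for sufficiently fast exponential decay in one dimension, and noted the lack of rigorous results on the delocalized side. Delocalization has been proved in part of the phase diagram of the related ultrametric ensemble [12]. There, however, each step adds a new random matrix on the whole Hilbert space, so the randomness of the enlarged bath is put in by hand.

In this paper we prove that a finite bubble can sustain an infinite avalanche. Each LIOM couples to the same bubble operator and brings only a random field and random exchange signs. In the first part we bound the back-action on the eigenstate spectral function, uniformly in the frequency resolution. In the second part we deduce that arbitrarily distant LIOMs relax.

The result has two main limitations. First, we need both exchange signs to occur, although either may be arbitrarily rare. The pure spin and fermion models of PBA are the excluded endpoints. Second, exponential couplings are covered only above a large dimension, which we have not evaluated.

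Section II recalls the avalanche argument, and Sec. III gives the model and the theorem. Sections IV and V treat the back-action and the relaxation of the LIOMs. Section VI discusses what remains open. The technical estimates are proved in the Supplementary Information.

## II. Review of the avalanche argument

Suppose that a bubble of $N$ spins has absorbed the $M(r)$ LIOMs within a distance $r$. Assume that the enlarged bath obeys the eigenstate thermalization hypothesis (ETH) with spectral function $\rho(\omega)$. For the next LIOM, with coupling $V(r)$, the ratio of matrix element to level spacing is then

$$
\mathcal G(r)\sim V(r)\sqrt{\rho}\;2^{[N+M(r)]/2}. \tag{1}
$$

Since $M(r)\sim r^d$, this ratio diverges for $V(r)\sim e^{-r/\xi}$ in $d>1$, and for sub-exponential decay in any dimension [4].

PBA isolated two assumptions in this reasoning: that $\rho$ survives the back-action of the absorbed LIOMs, and that every further LIOM has a nonzero golden rule decay rate. Both concern the bath at the resolution $V(r)^2$, which tends to zero while $N$ stays fixed. Smoothness at this resolution cannot come from the original bubble.

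## III. A model with random exchange signs

### A. Hamiltonian

We consider

$$
H=H_b+\sum_{\alpha=1}^M\frac{\omega_\alpha}{2}\tau^z_\alpha+\sum_{\alpha=1}^M V_\alpha\,X S_\alpha\tau^x_\alpha,
\qquad S_\alpha=\prod_{\beta<\alpha}(\tau^z_\beta)^{s_{\alpha\beta}}. \tag{2}
$$

The splittings $\omega_\alpha$ are independent and uniform on $\Omega=[1,3]$, as in Ref. [5]. The $s_{\alpha\beta}=s_{\beta\alpha}\in\{0,1\}$ are independent and equal $1$ with probability $p$.

The operators $\psi_\alpha=S_\alpha\tau^-_\alpha$ obey $\psi_\alpha\psi_\beta=(-1)^{s_{\alpha\beta}}\psi_\beta\psi_\alpha$, and the coupling is $V_\alpha X(\psi_\alpha+\psi_\alpha^\dagger)$. Thus $p=0$ describes spins and $p=1$ describes fermions. Such random signs go back to Speicher [13]. The ordering of the LIOMs is immaterial, since a controlled-$Z$ gate moves a string factor from one member of a pair to the other.

For the bubble we adopt the ETH ansatz of Refs. [4,5]. Its $2^N$ levels $E_i$ have equal spacing $\delta_b=wN2^{-N}$, and

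$$
X_{ij}=\sqrt{\delta_b\,\rho(E_i-E_j)/2\pi}\;\eta_{ij},\qquad \rho(\omega)=\int C_b(t)e^{i\omega t}dt. \tag{3}
$$

The $\eta_{ij}=\eta_{ji}$ are independent real standard Gaussians. We take $C_b$ continuous, even and zero for $|t|\ge t_b$, with $C_b(0)<1/4$. We require $\rho\ge0$ everywhere and $\rho>0$ on $\Omega$. An example is $C_b(t)=(1-|t|)_+/8$. We condition on $\|X\|\le1$, an event whose probability tends to one with $N$ (Sec. S7).

The couplings form an infinite positive sequence with $\gamma_{\rm tot}=\sum_\alpha V_\alpha^2<\infty$ and

$$
\sum_{\alpha:\,V_\alpha\le v}V_\alpha^2\ \ge\ v^2|\log v|^{a}\quad\text{for all small }v. \tag{4}
$$

For LIOMs on $\mathbb Z^d$, this holds for every power law $V_\alpha\propto(1+r_\alpha)^{-\nu}$ with $\nu>d/2$. For $V_\alpha\propto\exp[-(r_\alpha/\xi)^\kappa]$ with $\kappa\le1$, of order $|\log v|^{d/\kappa-1}$ couplings are comparable to $v$. Equation (4) then holds for every $\xi>0$ if $d/\kappa>a+1$.

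### B. Main result

We write $\mathrm{tr}$ for the normalized trace, $\mathbb E$ for the disorder average, $\langle A\rangle=\mathbb E\,\mathrm{tr}A$, and $\|A\|_q=\langle|A|^q\rangle^{1/q}$.

An additional LIOM, labeled $0$, would couple to $XS_0$, where $S_0$ is an independent random string. In an eigenstate $|E\rangle$ of $H$, the spectral function that it sees at resolution $1/T$ is

$$
\rho_{E,T}(\omega)=\sum_{E'}|\langle E'|XS_0|E\rangle|^2\,\frac{4\sin^2[(E'-E-\omega)T/2]}{T(E'-E-\omega)^2}. \tag{5}
$$

**Theorem.** *There are absolute constants $a$ and $b$ with the following property. Fix $\rho$, $w$, $0<p<1$ and $\delta>0$. Let the couplings satisfy Eq. (4), with $\gamma_{\rm tot}$ sufficiently small. Then there are $T_*$, $v_*>0$ and $N_*$ such that, for every bubble size $N\ge N_*$:*

*(i) For every $T\ge T_*$ and all sufficiently large $M$,*

$$
\mathbb E\;2^{-N-M}\sum_E\int_\Omega|\rho_{E,T}(\omega)-\rho(\omega)|\,d\omega\le\delta. \tag{6}
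$$

*(ii) For every LIOM with $V_\alpha\le v_*$ and all sufficiently large $M$,*

$$
\Big\|\frac1t\int_0^t\tau^z_\alpha(s)\,ds\Big\|_2^2\le\delta
\quad\text{for all }t\ge V_\alpha^{-2}|\log V_\alpha|^{b}. \tag{7}
$$

The essential point is that $N_*$ does not depend on $M$, $T$ or $\alpha$. Letting $t\to\infty$ in Eq. (7) shows that $\langle E|\tau^z_\alpha|E\rangle^2$ averages to at most $\delta$, however small $V_\alpha$ is compared with $2^{-N}$. The time scale is optimal up to the logarithm, because Eq. (S1) gives $\|\tau^z_\alpha(t)-\tau^z_\alpha\|_2^2\le CV_\alpha^2t$.

Throughout, constants $C,c$ are independent of $N$, $M$, $T$, $\delta$ and the couplings.

### C. Transition amplitudes and dephasing

We call LIOM $0$ the probe. It is either an additional LIOM or a distant one whose coupling has been switched off. Its splitting $\omega$ is included in the average $\mathbb E$. Let $H_0$ be the Hamiltonian with the probe decoupled, and let $O=XS_0\tau_0^x$. Then

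$$
e^{iH_0t}Oe^{-iH_0t}=e^{i\omega t}x(t)\tau_0^++{\rm h.c.},
$$

where $x(t)$ does not depend on $\omega$. With $\ell=\log T$ and $m=m(T)=\lceil\ell^{24}\rceil$, define

$$
Y_j=\frac1{\sqrt T}\int_{jT}^{(j+1)T}e^{iH_0t}Oe^{-iH_0t}dt,\qquad R_T=\frac1m\sum_{j=0}^{m-1}Y_j^2. \tag{8}
$$

The $Y_j$ are first-order amplitudes for flipping the probe. They are stationary, in the sense that shifting $j$ is a unitary conjugation. For any operator function $x(t)$ independent of $\omega$, Parseval's identity gives

$$
\Big\|\int_I\big(e^{i\omega t}x(t)\tau_0^++{\rm h.c.}\big)dt\Big\|_2^2\le\pi\int_I\|x(t)\|_2^2\,dt. \tag{9}
$$

In particular $\|Y_j\|_2^2\le\pi$.

The diagonal element of $R_T$ in the state $|E,\uparrow\rangle$ is $\rho_{E,T}(\omega)$. Part (i) therefore follows once we show, for any prescribed $\delta'>0$, that

$$
\|R_T-\rho(\omega)\|_1\le\delta'\quad\text{for all }T\ge T_*. \tag{10}
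$$

The dynamical input is that flips of other LIOMs dephase the $Y_j$, a mechanism akin to spectral diffusion [14].

**Dephasing lemma.** *Fix $A>0$, and assume Eq. (4) with $a$ large enough. For all $N$, all large $T$ and all sufficiently large $M$, there is a Hermitian $Y_0^\flat$, anticommuting with $\tau_0^z$, such that*

$$
\|Y_0-Y_0^\flat\|_1\le\ell^{-A},\qquad\|Y_0^\flat\|_2\le C,\qquad
|\langle FY_0^\flat\rangle|\le\ell^{-A}(1+\|F\|_2) \tag{11}
$$

*for every later operator $F$.*

Later operators are smooth functions of the evolution after time $T$. They are defined in Sec. S3. Section S5 proves the lemma and checks that the two operators used below are of this kind.

The lemma assumes no ergodicity of the bath. Sharp spectral lines rarely meet the frequency of the probe, so they are negligible in the norm $\|\cdot\|_1$. The smooth part of the spectrum flips other LIOMs and so causes its own dephasing. As a result, errors made at one scale are not amplified at the next.

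## IV. Back-action on the bath spectral function

### A. A measure of smoothness

For a Hermitian matrix $Y$ and a positive definite $G$, let

$$
\mathcal E(G;Y)=\mathrm{tr}(GYGY)+\mathcal P(G),\qquad \mathcal P(G)=2\,\mathrm{tr}(G-1-\log G)\ge0.
$$

We measure the smooth spectral weight by

$$
\Phi(T,r)=\mathbb E\,\min_{G>0}\frac1r\sum_{j=0}^{r-1}\mathcal E(G;Y_j). \tag{12}
$$

This is a regularized relative of Gurvits's capacity [15]. Weight concentrated on few states counts for little, because $G$ can suppress those states at a small price $\mathcal P$. Taking $G=1$ shows that $0\le\Phi\le\pi$.

A minimizer exists, since $\mathcal P$ diverges when an eigenvalue of $G$ tends to $0$ or $\infty$. It satisfies $G^{-1}=1+r^{-1}\sum_jY_jGY_j$. This equation has exactly one positive definite solution [16], namely

$$
G(Y_0,\dots,Y_{r-1})=({\rm id}\otimes\varphi)\Big[\Big(1+\frac{i}{\sqrt r}\sum_jY_j\otimes\mathsf s_j\Big)^{-1}\Big]\le1. \tag{13}
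$$

Here the $\mathsf s_j$ are free standard semicircular operators in an auxiliary algebra with trace $\varphi$.

### B. From one resolution to the next

Let $T'=nT$, where $n=m(T')^3$, and write $m=m(T)$ and $m'=m(T')$. We show that, for large $T$,

$$
\Phi(T',m')\ge\Phi(T,m)-C\ell^{-2}. \tag{14}
$$

The amplitudes at the longer time scale are $Y'_j=n^{-1/2}\sum_{i=jn}^{jn+n-1}Y_i$.

*Adding one block at a time.* For $1\le r\le m'$, let $G$ be the minimizer for $Y'_0,\dots,Y'_{r-1}$. The same $G$ is a trial matrix for the last $r-1$ blocks. By stationarity,

$$
r\Phi(T',r)-(r-1)\Phi(T',r-1)\ge\mathbb E\,\mathcal E(G;Y_0'). \tag{15}
$$

This is the "be the leader" inequality of online optimization [17].

*Removing the dependence of $G$ on $Y'_0$.* Put $u=r^{-1/4}$ and $\bar G=u+G(0,Y'_1,\dots,Y'_{r-1})$, so that $u\le\bar G\le2$. The resolvent identity in Eq. (13) gives $\|G+u-\bar G\|_2\le Cr^{-1/2}$. Monotonicity and concavity of $\mathrm{tr}\log$ give

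$$
\mathrm{tr}(\log G-\log\bar G)\le u^{-1}\mathrm{tr}|G+u-\bar G|.
$$

Hence $\mathbb E\mathcal P(G)\ge\mathbb E\mathcal P(\bar G)-Cr^{-1/4}$. The Powers–Størmer inequality [18] also gives

$$
\|G^{1/2}-\bar G^{1/2}\|_2\le\|G-\bar G\|_1^{1/2}\le Cr^{-1/8}.
$$

Set $k=r^{1/24}$, and define $f$ by $f(0)=f'(0)=0$ and $f''=2\phi$, where $\phi(x)=(1+x^2/k^2)^{-1}$. Then $f(x)\le x^2$ and $|f'|\le\pi k$. We bound $\mathrm{tr}(GY_0'GY_0')$ below by $\mathrm{tr}f(G^{1/2}Y'_0G^{1/2})$ and then replace $G$ by $\bar G$. This yields

$$
\mathbb E\,\mathcal E(G;Y_0')\ge\langle f(\bar G^{1/2}Y_0'\bar G^{1/2})\rangle+\mathbb E\mathcal P(\bar G)-Ckr^{-1/8}. \tag{16}
$$

*Splitting $Y'_0$ into short blocks.* Define

$$
c_i=n^{-1/2}\bar G^{1/2}Y_i\bar G^{1/2},\qquad \Sigma_i=c_i+\dots+c_{n-1},\qquad\Sigma_n=0.
$$

For real $x,y$, Taylor's theorem gives $f(y)-f(x)-f'(x)(y-x)\ge\phi(x)\phi(y)(y-x)^2$. Apply this to the eigenvalues of $\Sigma_{i+1}$ and $\Sigma_i$, and sum with the squared overlaps of their eigenvectors as weights. The result is

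$$
\mathrm{tr}f(\Sigma_i)-\mathrm{tr}f(\Sigma_{i+1})\ge\mathrm{tr}[f'(\Sigma_{i+1})c_i]+\mathrm{tr}[\phi(\Sigma_{i+1})c_i\phi(\Sigma_i)c_i]. \tag{17}
$$

The first term on the right pairs $Y_i$ with

$$
F_i=\bar G^{1/2}f'(\Sigma_{i+1})\bar G^{1/2}, \tag{18}
$$

which is a bounded function of later amplitudes only. The dephasing lemma gives $|\langle F_iY_i\rangle|\le\ell^{C-A/4}$, with $C$ independent of $A$ (Sec. S5). For large $A$, these terms add up to less than $\ell^{-2}$.

*Recovering $\Phi(T,m)$.* Divide the indices into $\lfloor n/m\rfloor$ windows of length $m$. The second term of Eq. (17) is nonnegative, so it can be dropped for the leftover indices. For the window starting at $i_0$, set

$$
Q=2\Sigma_{i_0}^2+2\sum_{i=i_0}^{i_0+m}(\Sigma_i-\Sigma_{i_0})^2,\qquad
G'=\bar G^{1/2}(1+Q/k^2)^{-1}\bar G^{1/2}.
$$

Equation (9) gives $\langle Q\rangle\le C(1+m^2/n)\le C$. For $i_0\le i\le i_0+m$ we have $\Sigma_i^2\le Q$, and therefore $\phi(\Sigma_i)\ge(1+Q/k^2)^{-1}$. The second term of Eq. (17) is thus at least $n^{-1}\mathrm{tr}(G'Y_iG'Y_i)$.

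Since $G'\le\bar G$ and the determinant is multiplicative, $\mathcal P(G')\le\mathcal P(\bar G)+2\,\mathrm{tr}Q/k^2$. Using $G'$ as a trial matrix in Eq. (12), each window contributes on average at least

$$
\frac mn\Big[\Phi(T,m)-\mathbb E\mathcal P(\bar G)-Ck^{-2}\Big].
$$

Summing Eq. (17) over $i$ and inserting the result in Eq. (16) gives

$$
\mathbb E\,\mathcal E(G;Y_0')\ge\Phi(T,m)-C\big(r^{-1/12}+m/n+\ell^{-2}\big).
$$

Averaging Eq. (15) over $r=1,\dots,m'$ proves Eq. (14).

### C. Iteration over all scales

Let $G_0(\omega)\in(0,1]$ solve $G_0^{-1}=1+\rho(\omega)G_0$, and define the deficit

$$
\mathcal D(T)=\langle G_0^2R_T\rangle+\mathbb E\mathcal P(G_0)-\Phi(T,m(T)).
$$

Section S6 shows that

$$
c\,\|R_T-\rho\|_1^2\le\mathcal D(T)\le C\,\|R_T-\rho\|_1. \tag{19}
$$

The size of the bubble enters only through the initial condition. Given $\delta''>0$, Sec. S7 shows that for $\gamma_{\rm tot}$ small, then $T_*$ large, and then $N$ large,

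$$
\begin{aligned}
\|R_T-\rho\|_1&\le\delta''&&\text{for }T_*\le T\le T_*^2,\\
\langle G_0^2R_T\rangle&\le\langle G_0^2\rho\rangle+\delta''&&\text{for all }T\ge T_*.
\end{aligned}\tag{20}
$$

These bounds are uniform in large $M$ and in the choice of distant probe.

Starting from any $T\ge T_*$, replace $T$ by $T/m(T)^3$ repeatedly until it lies in $[T_*,T_*^2]$. Each step lowers $\log T$ by at least one, so the losses in Eq. (14) total at most $C/\log T_*$. Equations (19) and (20) then give

$$
\mathcal D(T)\le C\delta''+C/\log T_*.
$$

The lower bound in Eq. (19) now yields Eq. (10), and part (i) follows.

## V. Relaxation of the LIOMs

We take LIOM $\alpha$ as the probe and drop its label. Put

$$
\lambda=|\log V^2|^{-200},\qquad T=\lambda/V^2,\qquad U=e^{-iHT},\qquad U_0=e^{-iH_0T}.
$$

Equation (S1) gives

$$
\mathcal N=U_0^\dagger U=1-i\sqrt\lambda\,Y_0+\mathcal R,\qquad
\|\mathcal N-1\|_2\le C\sqrt\lambda,\qquad\|\mathcal R\|_1\le C\lambda\ell. \tag{21}
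$$

For $t\ge T/\lambda^3$, define

$$
Z=t^{-2}\int_0^t\!\!\int_0^t\tau^z(s-s')\,ds\,ds',
$$

with the evolution generated by $H$. Then $\|Z\|_\infty\le1$ and $\|UZU^\dagger-Z\|_\infty\le C\lambda^3$. In each realization $\mathrm{tr}(Z\tau^z)\ge0$, and $\langle Z\tau^z\rangle$ is the left side of Eq. (7).

We test $Z$ against the Hermitian operator $B=i\tau^zY_0$. Writing $B_+=U_0BU_0^\dagger$, we have $\mathcal N^\dagger B\mathcal N=U^\dagger B_+U$. Since $H$ and $H_0$ are real, complex conjugation fixes $Z$ and maps $B$ to $-B_+$. Hence $\langle ZB\rangle=-\langle ZB_+\rangle$, and

$$
\langle Z(\mathcal N^\dagger B\mathcal N-B)\rangle=2\langle ZB_+\rangle+O(\lambda^3). \tag{22}
$$

We estimate the two sides separately.

*The right side.* Define $B_+^\flat$ by replacing $Y_0$ with $Y_0^\flat$, and choose $A$ so that $\ell^{-A}\le\lambda^2$. By the dephasing lemma, the operators $U^{-j}B_+^\flat U^j$ with $0\le j\le\lambda^{-2}$ have mutual overlaps $O(\lambda^2)$ (Sec. S5). Their mean therefore has 2-norm $O(\lambda)$. Each has the same overlap with $Z$ as $B_+^\flat$, up to $O(\lambda)$. It follows that $|\langle ZB_+\rangle|\le C\lambda$.

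*The left side.* Split $Y_j=Y_{j,<}+Y_{j,>}$ according to whether an eigenvalue is at most $m$ in modulus. Both parts anticommute with $\tau^z$. Let $\Pi$ project onto the span of the ranges of $Y_{j,>}$ for $0\le j<m$. Chebyshev's inequality gives $\langle\Pi\rangle\le\pi/m$. By stationarity and Eq. (10),

$$
\|Y_{0,>}\|_2^2\le\langle\Pi R_T\rangle\le\delta'+C/m. \tag{23}
$$

By Eq. (21), the part $Y_{0,>}$ of $B$ contributes at most $C\sqrt\lambda\,\|Y_{0,>}\|_2$ to Eq. (22). For the other part we use

$$
i[Y_0,i\tau^zY_{0,<}]=2\tau^zY_{0,<}^2.
$$

Its contribution is $2\sqrt\lambda\langle Z\tau^zY_{0,<}^2\rangle+O(m\lambda\ell)$.

Comparing the two sides, we find

$$
|\langle Z\tau^zY_{0,<}^2\rangle|\le C\sqrt{\delta'}+o(1), \tag{24}
$$

where $o(1)$ vanishes as $V\to0$.

Equation (21) also gives $\|U_0^jZU_0^{-j}-Z\|_2\le Cj\sqrt\lambda$. We may therefore replace $Y_{0,<}^2$ in Eq. (24) by $m^{-1}\sum_{j<m}Y_{j,<}^2$, at a cost $Cm^3\sqrt\lambda=o(1)$. By Eqs. (10) and (23), this average is within $2\delta'+C/m$ of $\rho(\omega)$ in 1-norm. Consequently

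$$
\Big(\min_\Omega\rho\Big)\,\langle Z\tau^z\rangle\le\langle\rho(\omega)Z\tau^z\rangle\le C\sqrt{\delta'}+o(1).
$$

Choosing $\delta'$ and then $v_*$ small proves part (ii).

## VI. Discussion and Conclusions

We have established both assumptions of the avalanche argument for the model (2), with a bubble whose size stays fixed as the insulator grows.

The result complements the back-action analysis of PBA. Their collective self-energy grows with the sum of the squared couplings, which we take to be small. Even in that regime, a saddle-point calculation cannot exclude a slow roughening of the eigenstate spectral function at ever finer resolution. Equation (14) shows that the total roughening is bounded by a convergent sum. We have not estimated the critical size $N_*$, nor shown that the residual memory vanishes at fixed $N$.

The two main limitations enter at identifiable places. The random signs are needed for Eq. (S7), where they decorrelate the noise seen by the two states of the probe. At $p=0$ or $p=1$, this decorrelation would have to be derived from operator growth in the bath.

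The condition on the dimension comes from the accuracy of the dephasing lemma. Only about $(\log T)^{d-1}$ LIOMs act at the time scale $T$, and our error is a small inverse power of that number. Reaching $d=2$ would probably require showing that the avalanche also repairs earlier losses.

## Supplementary Information

### S1. Effect of a single LIOM

Let $L(t)$ be a contraction that raises $\tau^z_\beta$ and does not depend on $\omega_\beta$. Let $\mathcal N_I$ be the propagator over an interval $I$ generated by $V(e^{i\omega_\beta t}L(t)+{\rm h.c.})$. Write $\mathcal N_I=1+D_I+\mathcal R_I$, where $D_I$ is the first-order term. Then

$$
\|\mathcal N_I-1\|_2^2\le CV^2|I|,\qquad\|\mathcal R_I\|_1\le CV^2|I|\log(2+|I|). \tag{S1}
$$

The first bound is a nonlinear Plancherel inequality [19], which we prove by Cauchy averaging [20]. We may assume $V^2|I|\le1$. The quantity $\mathrm{tr}|\mathcal N_I-1|^2=2\,{\rm Re}\,\mathrm{tr}(1-\mathcal N_I)$ is nonnegative for every real $\omega_\beta$. At the cost of a constant, we may therefore average with the density $1/[\pi(1+\omega_\beta^2)]$.

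Only even orders of the Dyson series have a trace, and in them $L$ and $L^\dagger$ alternate. The average turns the phase at order $2k$ into

$$
e^{-(t_1-t_2)-\dots-(t_{2k-1}-t_{2k})}.
$$

That order is thus at most $C(V^2|I|)^k/k!$, and summing over $k\ge1$ gives the claim.

For the second bound, bisect $I$ and use

$$
\mathcal R_I=\mathcal R_{I_1}+\mathcal R_{I_2}+(\mathcal N_{I_2}-1)(\mathcal N_{I_1}-1).
$$

By the first bound, each generation of bisections costs $CV^2|I|$ in 1-norm. We stop at intervals $I'$ of length at most one, where $\|\mathcal R_{I'}\|_\infty\le CV^2|I'|^2$.

Now let $W$ and $W'$ be propagators over $I$ with the couplings of a set $\mathcal K$ switched on and off, respectively. Switch them on one at a time. Each step multiplies the propagator by some $\mathcal N_I$, whose term $D_I$ flips the new spin and drops out of $\langle W'^\dagger W\rangle$. Hence

$$
\|W-W'\|_2^2\le C|I|\log(2+|I|)\sum_{\beta\in\mathcal K}V_\beta^2. \tag{S2}
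$$

### S2. The smooth part of a bath operator

On an interval of length $h$, write $\hat x(\omega)=h^{-1/2}\int e^{i\omega t}x(t)dt$. Let $x(t)$ be a Hermitian contraction, let $\epsilon\le1/4$, and let $h\ge\epsilon^{-5}$. We construct a function $y(t)$ on the same interval such that

$$
\int y^\dagger y\,dt\le\int y^\dagger x\,dt\le h,\qquad\int yy^\dagger dt\le\int yx\,dt\le h, \tag{S3}
$$

$$
\|\hat y(\omega)\|\le\frac C{\epsilon^3},\qquad\int_{\Omega^c}\|\hat y\|^2d\omega\le\frac{C}{\epsilon^7h},\qquad\int_\Omega\mathrm{tr}|\hat x-\hat y|\,d\omega\le C\epsilon. \tag{S4}
$$

Here $\|\cdot\|$ is the operator norm, and all integrals in Eq. (S3) are Hermitian.

Let $\chi(t)$ be a trapezoid of height one supported on the interval, with ramps of length $\epsilon^2h$. Put $g=\widehat{\chi x}$. Obtain $g_<$ from $g$ by deleting singular values above $\epsilon^{-2}$ and setting the result to zero outside $\Omega$. Let $\check g_<$ be its inverse transform on $\mathbb R$, and define $y=\chi\check g_<$.

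Since $g_<^\dagger g=g_<^\dagger g_<\le g^\dagger g$, Parseval's identity gives

$$
\int y^\dagger y\le\int\check g_<^\dagger\check g_<=\int y^\dagger x\le\int\chi^2x^2\le h.
$$

The other half of Eq. (S3) follows in the same way from $g_<g^\dagger=g_<g_<^\dagger\le gg^\dagger$.

Multiplication by $\chi$ acts in frequency as convolution with a kernel bounded by $C\min\{h,|\omega|^{-1},(\epsilon^2h\omega^2)^{-1}\}$. The mass of this kernel outside $[-u,u]$ is at most

$$
\mu(u)=C\min\{\epsilon^{-1},(\epsilon^2hu)^{-1}\},\qquad\text{with}\quad\int_0^\infty\mu^2du\le\frac{C}{\epsilon^3h}.
$$

Together with $\|g_<\|\le\epsilon^{-2}$, this gives the first two bounds in Eq. (S4).

For the third bound, write $x-y=(1-\chi^2)x+\chi(\chi x-\check g_<)$. There are three contributions:

- The first term contributes $C\epsilon$, by Parseval's identity.
- The deleted singular values have integrated trace at most $\epsilon^2\int\mathrm{tr}|g|^2\le2\pi\epsilon^2$. After convolution they contribute $C\epsilon$.
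- The part of $g$ outside $\Omega$ contributes $C(\int\mu^2)^{1/2}\le C\epsilon$, by the Cauchy–Schwarz inequality.

### S3. Scales and later operators

We use exponents $A\ll A_1\ll\dots\ll A_7$, each sufficiently large in terms of those before it. Up to factors of two, set

$$
\gamma T=\ell^{A_1},\quad\gamma h=\ell^{-A_2},\quad\epsilon=\ell^{-A_3},\quad\Lambda=\ell^{A_4},
$$

$$
\gamma h'=\ell^{-A_5},\quad\epsilon'=\ell^{-A_6},\quad K=\ell^{A_7},
$$

with $T/h$ and $h/h'$ integers. We write "polylog" for a power of $\ell$ that does not depend on $A_7$. Since $h$ and $h'$ exceed $T/{\rm polylog}$, the second quantity in Eq. (S4) is smaller than every power of $1/\ell$. We call such terms negligible.

Take $a>A_7$. Equation (4), applied with $v^2=\ell^{A_1}/(TK)$, provides a finite set $\mathcal K$ of LIOMs, not containing the probe, such that

$$
\sum_{\beta\in\mathcal K}V_\beta^2=\gamma,\qquad\theta_\beta:=V_\beta/\sqrt\gamma\le K^{-1/2}.
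$$

We require $M$ to be large enough to include $\mathcal K$.

The bubble and all remaining LIOMs form the *core*. We order the core first, then the probe, then $\mathcal K$. Let $H_{00}$ be $H_0$ with $\mathcal K$ decoupled, and let $W(t,s)$ be the propagator of $H_0$ in the interaction picture of $H_{00}$. Its generator is

$$
\sum_{\beta\in\mathcal K}V_\beta(\tau_0^z)^{s_{0\beta}}x_\beta(t)\big(e^{i\omega_\beta t}\zeta_\beta+{\rm h.c.}\big).
$$

Here $x_\beta(t)$ is the core evolution of $X$ times the core part of $S_\beta$. The operator $\zeta_\beta$ is $\tau^+_\beta$ times its string within $\mathcal K$. We write $n_\beta=\zeta_\beta\zeta_\beta^\dagger$.

The probe has an analogous core operator $x_0(t)$. Given the core Hamiltonian, $x_0$ and the $x_\beta$ are independent and identically distributed. We denote by $W_\pm$ the propagators at $\tau_0^z=\pm1$. They differ by the replacement $V_\beta\to\sigma_\beta V_\beta$, where $\sigma_\beta=(-1)^{s_{0\beta}}$.

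An operator $F$ is *regular of size* $\Lambda$ if, for each $\beta\in\mathcal K$, it has an expansion

$$
F=F^{(0)}+V_\beta\int\big(e^{i\omega_\beta t}F_+(t)+e^{-i\omega_\beta t}F_-(t)\big)dt+F^{(2)} \tag{S5}
$$

with the following properties:

- $F^{(0)}$ commutes with $\tau^z_\beta$ and depends on neither $\omega_\beta$ nor $\sigma_\beta$.
- $F_+$ raises and $F_-$ lowers $\tau^z_\beta$, and neither depends on $\omega_\beta$.
- $\|F\|_\infty,\|F^{(0)}\|_\infty\le\Lambda$ and $\gamma\int\|F_\pm\|_2^2dt\le\Lambda^2$.
- $\|F-F^{(0)}\|_2\le\Lambda\theta_\beta$ and $\|F^{(2)}\|_1\le\Lambda\theta_\beta^2$.

Its *support* is the set of times at which the kernels $F_\pm$ are nonzero. A *later operator* is one of the form $W(T,0)^\dagger FW(T,0)$, with $F$ regular of size $\Lambda$ and supported in $[T,\infty)$. The exponent $A_4$ may be prescribed as large as needed once $A_1,A_2,A_3$ are fixed.

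By Eq. (S1), a propagator over an interval of length ${\rm polylog}\times T$ is regular of polylog size and is supported on that interval. This remains true when the probe is coupled, because its coupling does not act on $\mathcal K$.

Regularity is preserved by sums, adjoints and products, and supports combine by union. For products, the cross term is controlled by

$$
\|(F-F^{(0)})(F'-F'^{(0)})\|_1\le\|F-F^{(0)}\|_2\|F'-F'^{(0)}\|_2.
$$

If all factors and their zeroth-order parts are contractions, telescoping shows that the size is polynomial in the number of factors and in their sizes. Applying Duhamel's formula twice shows that, for Hermitian $F$, the operator $e^{isF}$ is regular of size $C(1+|s|\Lambda)^2$.

### S4. Replacing noise by damping

We now trade the smooth part of the noise from $\mathcal K$ for an explicit damping term. The argument is an interpolation in the spirit of Lindeberg's and Stein's methods.

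Divide $[0,T]$ into intervals $I$ of length $h'$. On each, let $y'_\beta$ be the smooth part of $x_\beta$ from Sec. S2, with accuracy $\epsilon'$. Averaging over the core string of $\beta$ only, define

$$
\Theta_I=\mathbb E_S\!\int_I(y'_\beta x_\beta+y_\beta'^\dagger x_\beta)dt,\qquad
\Theta'_I=\mathbb E_S\!\int_I(y'_\beta y_\beta'^\dagger+y_\beta'^\dagger y'_\beta)dt. \tag{S6}
$$

These do not depend on $\beta$, and Eq. (S3) gives $0\le\Theta'_I\le\Theta_I\le2h'$.

Set $c_\beta=p$ if $\sigma_\beta=1$, and $c_\beta=1-p$ otherwise. With $q=2p(1-p)>0$,

$$
\mathbb E[c_\beta\sigma_\beta]=0,\qquad\mathbb Ec_\beta=q,\qquad\mathbb Ec_\beta^2=q/2. \tag{S7}
$$

For each $I$ and $0\le\lambda\le1$, define

$$
\mathcal A=\sum_\beta\mathcal A_\beta,\qquad\mathcal A_\beta=c_\beta V_\beta\int_I\big(e^{i\omega_\beta t}y'_\beta\zeta_\beta+{\rm h.c.}\big)dt,
$$

$$
\Gamma=\frac{\pi q\gamma}2\Big(\lambda\Theta_I-\frac{\lambda^2}4\Theta'_I\Big),\qquad
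w_I^\lambda=(1-\Gamma)\,e^{i\lambda\mathcal A}\,W_+(I).
$$

Since $0\le\Gamma\le C\gamma h'$, each $w_I^\lambda$ is a contraction. At $\lambda=1$,

$$
1-w_I^1w_I^{1\dagger}\ge\Gamma\ge q\gamma\Theta'_I. \tag{S8}
$$

For a union $J$ of consecutive intervals, let $\widetilde W(J)$ be the time-ordered product of the $w^1_I$.

**Claim.** Let $F$ be regular of size $\Lambda_1$, a power of $\ell$ fixed before $A_5$. Suppose that for $t\in J$ each $F_\pm(t)$ is $\sigma_\beta$ times an operator independent of $\sigma_\beta$. Then

$$
|\langle F[W_+(J)-\widetilde W(J)]\rangle|\le C\Lambda_1\gamma T(\gamma h'\ell)^{1/2}. \tag{S9}
$$

*Proof.* Differentiate $\langle F\prod_Iw_I^\lambda\rangle$ with respect to $\lambda$. The interval $I$ contributes

$$
\langle i\mathcal A\mathcal F\rangle-\langle(\partial_\lambda\Gamma)\mathcal F\rangle+O(\Lambda_1\gamma^2h'^2),\qquad
\mathcal F=e^{i\lambda\mathcal A}W_+(I)\,\mathcal L\,(1-\Gamma), \tag{S10}
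$$

where $\mathcal L$ is the cyclic product of $F$ and the other factors. The operator $\mathcal F$ is regular of polylog size, and both $\mathcal F$ and $\mathcal F^{(0)}$ have norm at most $\Lambda_1$.

Insert the expansion (S5) of $\mathcal F$ into $\langle i\mathcal A_\beta\mathcal F\rangle$. The zeroth-order term has zero trace. The remainder contributes at most

$$
\|\mathcal A_\beta\|_\infty\|\mathcal F^{(2)}\|_1\le{\rm polylog}\times\theta_\beta^3.
$$

Errors of this size sum over $\beta$ and $I$ to ${\rm polylog}\times K^{-1/2}$. This is below the right side of Eq. (S9) once $A_7$ is large.

In the linear term, we extend the average $\frac12\int_\Omega d\omega_\beta$ to the whole line. The error is negligible, by Eq. (S4), the Cauchy–Schwarz inequality and Parseval's identity. The average then produces $\pi\delta(t-t')$, and the linear term becomes

$$
i\pi V_\beta^2\int_I\Big\langle c_\beta\big[y'_\beta\zeta_\beta\mathcal F_-(t)+y_\beta'^\dagger\zeta_\beta^\dagger\mathcal F_+(t)\big]\Big\rangle dt.
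$$

For $t\in I$, only three factors contribute to $\mathcal F_\pm(t)$. The contribution of $F$ averages to zero by Eq. (S7). The factors $W_+(I)$ and $e^{i\lambda\mathcal A}$ contribute to $\mathcal F_-$ the terms

$$
-i\,u_t\,x_\beta\zeta_\beta^\dagger\,u_t^\dagger\,\mathcal F^{(0)}
\qquad\text{and}\qquad
i\lambda c_\beta\int_0^1v_s\,y_\beta'^\dagger\zeta_\beta^\dagger\,v_s^\dagger\,ds\;\mathcal F^{(0)},
$$

with analogous terms in $\mathcal F_+$. Here $v_s=e^{is\lambda(\mathcal A-\mathcal A_\beta)}$ and $u_t=v_1W_+^{(0)}(\sup I,t)$.

The $\mathcal A_\beta$ are mutually orthogonal, so $\|\mathcal A-\mathcal A_\beta\|_2^2\le C\gamma h'$. With Eq. (S2), this places $u_t$ and $v_s$ within $C(\gamma h'\ell)^{1/2}$ of the identity in 2-norm. Replacing them by the identity costs $C\Lambda_1V_\beta^2h'(\gamma h'\ell)^{1/2}$. For $u_t$, this uses $\int_I\|y'_\beta\|_2dt\le h'$. For $v_s$, it uses

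$$
\Big\|\int_Iy'_\beta\zeta_\beta\,Q\,y_\beta'^\dagger\zeta_\beta^\dagger\,dt\Big\|_1\le h'\|Q\|_1,
$$

which follows from Eq. (S3) by the polar decomposition of $Q$ and the Cauchy–Schwarz inequality.

What remains is $\langle D_\beta\mathcal F^{(0)}\rangle$, where

$$
D_\beta=\pi V_\beta^2\int_I\Big[(c_\beta y'_\beta x_\beta-\lambda c_\beta^2y'_\beta y_\beta'^\dagger)n_\beta+(c_\beta y_\beta'^\dagger x_\beta-\lambda c_\beta^2y_\beta'^\dagger y'_\beta)(1-n_\beta)\Big]dt.
$$

Since $\|D_\beta\|_\infty\le CV_\beta^2h'$, restoring $\mathcal F$ in place of $\mathcal F^{(0)}$ costs ${\rm polylog}\times\theta_\beta^3$.

Given the core Hamiltonian, the $D_\beta$ are independent, with the $n_\beta$ acting as fair bits under the trace. By Eqs. (S6) and (S7), their sum has mean $\partial_\lambda\Gamma$. Its fluctuation is at most $C\gamma h'K^{-1/2}$ in 2-norm.

The first two terms of Eq. (S10) therefore cancel up to the errors listed. Summing over at most $T/h'$ intervals and integrating over $\lambda$ gives Eq. (S9). ∎

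### S5. Proof and use of the dephasing lemma

Divide $[0,T]$ into intervals $J_k=[t_k,t_k+h]$. Let $y_k$ be the smooth part of $x_0$ on $J_k$, with accuracy $\epsilon$. Define

$$
Y_0^\flat=\sqrt{h/T}\sum_kW(t_k,0)^\dagger\big(\hat y_k(\omega)\tau_0^++{\rm h.c.}\big)W(t_k,0),
$$

and let $Y_j^\flat$ be its translate by $jT$ under $H_0$.

To pass from $Y_0$ to $Y_0^\flat$, first freeze $W$ on each $J_k$. By Eqs. (9) and (S2), this costs $C(\gamma h\ell)^{1/2}$ in 2-norm. Then replace $x_0$ by $y_k$. By Eq. (S4), this costs $C\epsilon\sqrt{T/h}$ in 1-norm. This proves the first bound in Eq. (11). The second follows from Eqs. (9) and (S3).

For the third bound, let $F$ be regular and supported in $[T,\infty)$. It suffices to estimate

$$
\sqrt{h/T}\sum_k\big\langle F\,W_+(T,t_k)\,\hat y_k\,W_-(T,t_k)^\dagger\tau_0^+\big\rangle,
$$

since the conjugate term is handled with $F^\dagger$.

The claim of Sec. S4 applies to $\hat y_kW_-(T,t_k)^\dagger\tau_0^+F$. Indeed, its kernels on $[t_k,T]$ come only from $W_-$, and these carry the factor $\sigma_\beta$. For $A_5$ large, we may thus replace $W_+$ by $\widetilde W$ with total error below $\ell^{-A}/2$. The sum is then at most $\|F\|_2\|\widetilde Y\|_2$, where

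$$
\widetilde Y=\sqrt{h/T}\sum_k\widetilde W(T,t_k)\,\hat y_k\,W_-(T,t_k)^\dagger.
$$

It remains to show that $\widetilde Y$ is small. Let $P(t)=\widetilde W(T,t)^\dagger\widetilde W(T,t)$, so that $0\le P\le1$. Neither propagator depends on $\omega$, so Parseval's identity and Eq. (S3) give

$$
\|\widetilde Y\|_2^2\le\frac\pi T\sum_k\Big\langle P(t_k)\int_{J_k}y_ky_k^\dagger\Big\rangle\le\frac\pi T\sum_k\Big\langle P(t_k)\int_{J_k}x_0y_k^\dagger\Big\rangle.
$$

Write $x_0=y'_0+(x_0-y_0')$, where $y'_0$ is the smooth part on the finer intervals, with accuracy $\epsilon'$. In the frequency representation, Eq. (S4) bounds the contribution of $x_0-y'_0$ by $C\epsilon^{-3}\epsilon'\sqrt{h/h'}$ plus a negligible term.

To the contribution of $y_0'$ we apply the Cauchy–Schwarz inequality. Since $P$ does not depend on the core string of the probe, we can then average over that string. This gives

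$$
\|\widetilde Y\|_2^2\le C\Big[\frac1T\sum_k\sum_{I\subset J_k}\langle P(t_k)\Theta'_I\rangle\Big]^{1/2}+C\epsilon^{-3}\epsilon'\sqrt{h/h'}. \tag{S11}
$$

The same $\Theta'_I$ appears in the damping (S8), so a dissipation estimate of Kato type [21] applies. For $I=[t,t+h']$,

$$
\langle P(t+h')\rangle-\langle P(t)\rangle=\langle P(t+h')(1-w^1_Iw_I^{1\dagger})\rangle\ge q\gamma\langle P(t+h')\Theta'_I\rangle.
$$

The left sides sum to at most one.

For $J\subset J_k$, Eq. (S9) with $F=1$ and Eq. (S2) give

$$
\|\widetilde W(J)-1\|_2^2\le2\,{\rm Re}\langle1-\widetilde W(J)\rangle\le C\gamma h\ell.
$$

Thus $P$ varies by at most $C(\gamma h\ell)^{1/2}$ in 1-norm across $J_k$. The bracket in Eq. (S11) is therefore at most $(q\gamma T)^{-1}+C(\gamma h\ell)^{1/2}$. For $A_1$, $A_2$ and $A_6$ large, $\|\widetilde Y\|_2\le\ell^{-A}/2$. ∎

*The operator in Eq. (18).* By stationarity, shift $Y_i$ to $Y_0$. Let $F^\flat$ be the same function as $F_i$, evaluated on the $Y_j^\flat$ with $j\ge1$. Each $W(T,0)Y_j^\flat W(T,0)^\dagger$ is regular and supported in $[T,\infty)$. Besides sums and products, $F^\flat$ involves three operations, each built from averages of exponentials:

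- The resolvent in Eq. (13) is $(1+iS)^{-1}=\int_0^\infty e^{-s}e^{-isS}ds$, and the partial trace $\varphi$ contracts all the norms used.
- On $[u,2]$, the square root agrees with a smooth compactly supported function whose Fourier transform, weighted by $1+s^2$, has 1-norm at most $Cu^{-C}$.
- The derivative is $f'(x)=2x\int_0^\infty\!\int_0^1e^{-s}\cos(ss'x/k)\,ds'\,ds$.

Hence $F^\flat$ is a later operator for $A_4$ large, and $\|F^\flat\|_\infty\le Ck$.

It remains to return from $Y_j^\flat$ to $Y_j$. The resolvent identity bounds the change in $\bar G$ by $\ell^{C-A}$ in 1-norm. The Powers–Størmer inequality bounds the change in $\bar G^{1/2}$ by $\ell^{C-A/2}$ in 2-norm. The change in $\Sigma_{i+1}$ is then at most $\ell^{C-A/2}$ in 1-norm.

The representation $f'(x)=2k\int_0^\infty e^{-s}\sin(sx/k)\,ds/s$ shows that $f'$ is Lipschitz in 1-norm. Since $f'$ is also bounded, $\|F_i-F^\flat\|_2\le\ell^{C-A/4}$. With Eq. (11), this gives $|\langle F_iY_i\rangle|\le\ell^{C-A/4}$. The constant $C$ reflects only the sizes of $n$ and $m'$, so it is independent of $A$.

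*The operators in Sec. V.* For $1\le j\le\lambda^{-2}$, the overlap of $U^{-j}B^\flat_+U^j$ with $B^\flat_+$ equals $\langle FW(T,0)Y_0^\flat W(T,0)^\dagger\rangle$, where

$$
F=e^{iH_{00}T}U^{-j}B^\flat_+U^je^{-iH_{00}T}\,i\tau_0^z.
$$

In the interaction picture, $F$ consists of three kinds of factor: the coupled propagator over $[T,(j+1)T]$, decoupled propagators within $[jT,(j+1)T]$, and operators of polylog norm that do not involve $\mathcal K$. It is therefore regular and supported in $[T,\infty)$. Since $\|F\|_2\le C$, Eq. (11) bounds the overlap by $C\ell^{-A}$.

In both applications all exponents are absolute constants, and hence so is $a$.

### S6. Bounds on the deficit

We prove Eq. (19), writing $R=R_T$ and using $G_0^2\rho=1-G_0$.

*Lower bound.* Take the trial matrix $G=G_0(1+u\Delta)$, with $\Delta=-{\rm sign}(R-\rho)$ and $0\le u\le1/2$. Use $\mathrm{tr}(\Delta Y\Delta Y)\le\mathrm{tr}Y^2$, and $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$. Then

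$$
\frac1m\sum_j\mathcal E(G;Y_j)\le G_0^2\,\mathrm{tr}R+\mathcal P(G_0)-2uG_0^2\,\mathrm{tr}|R-\rho|+u^2(\mathrm{tr}R+2).
$$

Averaging and choosing $u=c\|R-\rho\|_1$ gives the lower bound.

*Upper bound.* Let $G\le1$ be the minimizer, with eigenvalues $G_i$. Let $g$ be diagonal in the same basis, with entries

$$
g_i=\max\{\log(G_i/G_0),\ \log G_0-1\}.
$$

Then $|g_i|\le C$ and $G_iG_{i'}\ge G_0^2(1+g_i+g_{i'})$. If neither entry takes the cutoff value, this inequality is $e^x\ge1+x$. Otherwise its right side is nonpositive.

Sum with the weights $|(Y_j)_{ii'}|^2$ and use $g\ge\log(G/G_0)$. This gives

$$
\frac1m\sum_j\mathrm{tr}(GY_jGY_j)\ge G_0^2\,\mathrm{tr}R+2(1-G_0)\,\mathrm{tr}\log\frac G{G_0}-C\,\mathrm{tr}|R-\rho|.
$$

The upper bound follows, because

$$
2(1-G_0)\,\mathrm{tr}\log\frac G{G_0}+\mathcal P(G)-\mathcal P(G_0)=2\,\mathrm{tr}\Big[G-G_0-G_0\log\frac G{G_0}\Big]\ge0.
$$

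### S7. The initial scale

*The isolated bubble.* Consider a symmetric $D\times D$ matrix with independent centered Gaussian entries. Suppose that each variance is at most $\sigma_*^2$ and that the variances in each row sum to at most $\sigma^2$. Then, for every $\eta>0$ [22],

$$
\mathbb E\|X\|\le(2+\eta)\sigma+C_\eta\sigma_*\sqrt{\log D}.
$$

For Eq. (3), Poisson summation gives $\sigma^2\le C_b(0)<1/4$ at large $N$, and $\sigma_*^2\le C\delta_b$. Gaussian concentration then shows that $\|X\|\le1$ with probability tending to one. Conditioning on this event does not change limiting moments.

Let $X_b(t)=e^{iH_bt}Xe^{-iH_bt}$. By Wick's theorem, as $N\to\infty$,

$$
\langle X_b(t_1)\cdots X_b(t_k)\rangle\to\sum_{\text{noncrossing pairings}}\ \prod_{(i,j)}C_b(t_i-t_j),
$$

uniformly for bounded times. In a planar contraction, each free level sum produces one factor $C_b$, except for a vanishing fraction of levels near the band edges. Every other contraction loses a level sum and is $O(\delta_b)$.

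The limit is a semicircular process, as usual for Gaussian band matrices [23]. Uncorrelated parts of a semicircular family are free. In particular, the operators after time $t+t_b$ are free from those before time $t$.

*First line of Eq. (20).* Order the probe first, so that $O=X\tau_0^x$. Let $W(t)$ now be the interaction-picture propagator for the couplings of the first $M_1$ LIOMs. If the probe is one of the LIOMs, we take it beyond these.

Divide each block of length $T$ into cells $[t_k,t_k+h]$ with $h\in[h_0,2h_0]$. Define $Y_j^\sharp=\sqrt{h/T}\sum_kd_k$, summed over the cells of block $j$, where

$$
d_k=W(t_k)^\dagger\,\frac1{\sqrt h}\int_{t_k+t_b}^{t_k+h}X_b(t)\big(e^{i\omega t}\tau_0^++{\rm h.c.}\big)dt\;W(t_k).
$$

For $j<m$ and all $M\ge M_1$, Eqs. (9) and (S2) give

$$
\|Y_j-Y_j^\sharp\|_2^2\le C\Big[\frac{t_b}{h_0}+\gamma_{\rm tot}h_0\log h_0+mT\log(mT)\sum_{\beta>M_1}V_\beta^2\Big]. \tag{S12}
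$$

The Dyson series for $W$ converges in norm, so the moments of the $Y_j^\sharp$ converge as $N\to\infty$, uniformly for $T\in[T_*,T_*^2]$.

In the limit, take the conditional expectation onto the algebra generated by the LIOMs and by $X_b(t)$ with $t\le t_k$. By freeness, $d_k$ has conditional mean zero. Its square has a scalar conditional mean $\rho_h(\omega)$, which tends uniformly to $\rho(\omega)$ as $h_0\to\infty$. It follows that the operators $(Y_j^\sharp)^2-\rho_h$ are martingale differences in $j$, and hence orthogonal.

The $d_k$ are uniformly bounded. The noncommutative Burkholder–Gundy inequality [24], in the form $\|\sum_kd_k\|_4^2\le C\sum_k\|d_k\|_4^2$, gives $\|Y^\sharp_j\|_4\le C$. Therefore

$$
\Big\|\frac1m\sum_j(Y_j^\sharp)^2-\rho_h\Big\|_2\le Cm^{-1/2}.
$$

We now choose, in this order, $h_0$ large, $\gamma_{\rm tot}$ small, $T_*$ large, $M_1$ large and $N$ large. With Eq. (S12), this proves the first line of Eq. (20).

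*Second line of Eq. (20).* At any fixed real $\omega$, the average of $\mathrm{tr}R_T$ over the remaining disorder is the nonnegative function

$$
\int(1-|t|/T)_+\,c(t)e^{i\omega t}dt,\qquad c(t)=\langle x(0)^\dagger x(t)\rangle.
$$

Here $|c|\le1$. By Eq. (S2), $c(t)\to C_b(t)$ as $\gamma_{\rm tot}\to0$ and $N\to\infty$, uniformly in $M$ and for bounded $t$.

Choose a smooth compactly supported $g\ge\frac12G_0^2\mathbf 1_\Omega$ with $\int g\rho\le\langle G_0^2\rho\rangle+\delta''/2$. Then

$$
\langle G_0^2R_T\rangle\le\int(1-|t|/T)_+\,c(t)\Big[\int g(\omega)e^{i\omega t}d\omega\Big]dt.
$$

The bracket is integrable in $t$. For small $\gamma_{\rm tot}$ and large $T_*$ and $N$, the right side is therefore within $\delta''/2$ of $\int g\rho$ for all $T\ge T_*$. This proves the second line of Eq. (20) and completes the proof of the theorem.
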